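\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Optimal Markovian coupling for finite activity L\'evy processes:\\ a short proof by intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Kendall, Majka and Mijatovi\'c: for a compound Poisson process on the line with unimodal jumps, the anti-monotonic rearrangement coupling is the unique immersion coupling that minimizes every concave cost of the distance at every time. The proof goes through a stronger statement, namely that for every interval this coupling maximizes the probability that both processes lie in the interval. These probabilities satisfy a closed system of linear inequalities, so neither the convexity of a value function nor a representation of general couplings is needed.
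\end{abstract}

\section{Introduction}

The subject of this paper is the problem of keeping two copies of a finite-activity L\'evy process, started a distance $a>0$ apart, as close together as possible without looking into the future. Kendall, Majka and Mijatovi\'c \cite[Theorem 3.2]{KMM} solved it for jump densities that are unimodal at the origin, with no assumption of symmetry. They showed that one Markovian coupling $(X,Y)$, built from McCann's anti-monotonic rearrangement (AMR) \cite{McCann}, minimizes $\EE[\Phi(|X_t-Y_t|)]$ among immersion couplings, for all $t$ and all bounded concave increasing $\Phi$ at once. They also showed that no other coupling does so. We give an elementary and self-contained proof of both assertions. It requires neither strict unimodality nor boundedness of the cost.

For two fixed distributions, concave transport on the line is treated in \cite{McCann}; see \cite{NutzWang} for a later account of the coupling that arises here. Rogers \cite{Rogers} found the optimal Markovian coupling of unimodal random walks in discrete time. More recently, Kang and Lim \cite{KangLim} and Lim and Ooi \cite{LimOoi} obtained optimal couplings of square-integrable L\'evy processes for the quadratic cost. For concave costs in continuous time, the only earlier proof we know is that of \cite{KMM}.

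That proof has four stages, of which the first three follow Rogers. First, AMR is shown to be optimal for a single step. Second, the optimal one-step payoff is shown to be convex in the initial distance, by a symmetry identity and an approximation argument. Third, dynamic programming gives the result in discrete time. Fourth, a uniformization theorem \cite[Theorem 3.1]{KMM} places an arbitrary immersion coupling on a single Poisson clock. This last stage uses an enlarged filtration, the compensator of the simultaneous jumps, predictable thinning and Watanabe's characterization of the Poisson process.

We keep the first stage, with a proof of a few lines, and replace the other three by one linear recursion. The idea is to study, in place of the distance, the quantities
\[
p_t(J)=\PP[X_t\in J,\ Y_t\in J],\qquad J\text{ an interval}.
\]
Let $\mu_x$ be the law of one step from $x$. The chance that steps from $x$ and $y$ both land in $J$ is at most
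\[
\min\{\mu_x(J),\mu_y(J)\}=\int_0^1\one\{x,y\in J_\ell\}\dd\ell,
\qquad\text{where } J_\ell=\{z:\mu_z(J)>\ell\}.
\]
AMR attains this bound, and unimodality says that each $J_\ell$ is again an interval. Hence a coupling that is best for all intervals now is still best for all intervals after an AMR step. The bound involves only the two marginal transition laws. It therefore applies over a short period of continuous time as well, without any knowledge of how a competing coupling arranges its jumps.

Two ingredients are borrowed. The single-step bound with its attainment, and the expression of convex payoffs as integrals over intervals, are Rogers' method as presented in \cite[Section 2.4]{KMM}. There the position of the interval is integrated out before time is iterated, whereas we integrate at the end. The passage from $J$ to its super-level set $J_\ell$ at a uniform level is the evolving-set construction of Morris and Peres \cite{MorrisPeres}. Our contribution is to combine the two.

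Section~\ref{sec:rw} proves two lemmas about intervals and illustrates the recursion on random walks. Section~\ref{sec:levy} proves the inequality for intervals in continuous time (Theorem~\ref{thm:intervals}), deduces the theorem of \cite{KMM} (Theorem~\ref{thm:main}), and ends with an example on the position of the mode.

\section{Optimal Markovian coupling for random walks}\label{sec:rw}

We use the same class of couplings as \cite{KMM}. Time may be discrete or continuous.

\begin{definition}[Immersion and Markovian couplings]
Let $X$ and $Y$ be real-valued Markov processes with the same transition kernels $P_h$, both adapted to a filtration $(\F_t)$. The pair $W=(X,Y)$ is an \emph{immersion coupling} if every martingale of the natural filtration of $X$, or of $Y$, is an $(\F_t)$-martingale. It is a \emph{Markovian coupling} if, in addition, $W$ is Markov with respect to $(\F_t)$.
\end{definition}

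Apply the definition to the martingale $s\mapsto\PP[X_{t+h}\in J\mid X_r,\ r\le s]$ and to its analogue for $Y$. This gives, for all $t,h\geq0$ and all Borel sets $J$,
\begin{equation}\label{eq:immersion}
\PP[X_{t+h}\in J\mid\F_t]=P_h(X_t,J),\qquad
\PP[Y_{t+h}\in J\mid\F_t]=P_h(Y_t,J).
\end{equation}
We use no other property of immersion couplings.

\subsection{Unimodality and intervals}

An \emph{interval} is any convex subset of $\R$, possibly empty or unbounded, and $J^2$ denotes the square $J\times J$. An integrable function $f\ge0$ is \emph{unimodal at $0$} if it is non-decreasing on $(-\infty,0)$ and non-increasing on $(0,\infty)$. Throughout this section the step distribution is a probability measure
\[
\mu=q\,\delta_0+f(z)\dd z,\qquad q\in[0,1],\quad f\text{ unimodal at }0,
\]
and $\mu_x=\delta_x*\mu$ is its translate by $x$.

\begin{lemma}\label{lem:unimodal}
For every interval $J$, the function $x\mapsto\mu_x(J)$ is non-decreasing on a left half-line and non-increasing on its complement, or else is monotone. In particular, each set
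\[
J_\ell=\{x:\mu_x(J)>\ell\}
\]
is an interval.
\end{lemma}

\begin{proof}
If $J$ is empty or unbounded, the function is monotone. Otherwise let $u\le v$ be the endpoints of $J$. Then $\mu_x(J)=q\one_J(x)+\gamma(x)$, where $\gamma(x)=\int_{u-x}^{v-x}f$ is absolutely continuous with
\[
\gamma'(x)=f(u-x)-f(v-x)\qquad\text{for almost every }x.
\]
The right side is non-negative for $x<u$, non-increasing on $(u,v)$, and non-positive for $x>v$. So $\gamma$ is non-decreasing up to some point of $[u,v]$ and non-increasing afterwards. Cut the line at that point. Put the point in the left piece unless it equals $v$, in which case put it in the right piece. Then $\one_J$ is also non-decreasing on the left piece and non-increasing on the right piece.
\end{proof}

\subsection{The anti-monotonic rearrangement coupling}

Fix $x<y$. The measures $\alpha=(\mu_x-\mu_y)^+$ and $\beta=(\mu_y-\mu_x)^+$ have the same mass $m$, and $\kappa=\mu_x-\alpha=\mu_y-\beta$ is the common part of $\mu_x$ and $\mu_y$. For $s\in(0,m)$ put
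\[
A(s)=\inf\{z:\alpha((-\infty,z])>s\},\qquad
B(s)=\inf\{z:\beta((-\infty,z])>m-s\}.
\]
Thus $A$ is non-decreasing, $B$ is non-increasing, and they carry Lebesgue measure on $(0,m)$ to $\alpha$ and $\beta$ respectively. The \emph{AMR coupling} of $\mu_x$ and $\mu_y$, as defined in \cite[Section 2.2]{KMM}, is
\begin{equation}\label{eq:amr}
Q((x,y),\cdot)=\int\delta_{(z,z)}\,\kappa(\mathrm{d}z)+\int_0^m\delta_{(A(s),B(s))}\dd s .
\end{equation}
For $x=y$ only the first term is present, and for $x>y$ we exchange the coordinates. These formulae are Borel in $(x,y)$, so $Q$ is a Markov kernel on $\R^2$. It commutes with translating both coordinates by the same amount and with exchanging them.

For $x<y$, the distribution function of $\mu_x-\mu_y$ is $z\mapsto\mu_{-z}((-y,-x])$, which tends to $0$ at $\pm\infty$. By Lemma~\ref{lem:unimodal} it is non-decreasing to the left of some $\zeta\in\R$ and non-increasing to the right. Hence $\alpha$ is carried by $(-\infty,\zeta]$ and $\beta$ by $[\zeta,\infty)$, so that $A\le B$. In particular $Q$ preserves the half-plane $\HH=\{(x,y):x\le y\}$.

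\begin{lemma}\label{lem:square}
For all $x,y\in\R$ and every interval $J$,
\begin{equation}\label{eq:key}
Q((x,y),J^2)=\min\{\mu_x(J),\mu_y(J)\}=\int_0^1\one_{J_\ell^2}(x,y)\dd\ell .
\end{equation}
\end{lemma}

\begin{proof}
The second equality is immediate from the definition of $J_\ell$. For the first we may assume $x<y$. The sets $S=\{s:A(s)\in J\}$ and $T=\{s:B(s)\in J\}$ have Lebesgue measures $\alpha(J)$ and $\beta(J)$. We claim that one contains the other.

Suppose that $s\in S\setminus T$ and $s'\in T\setminus S$. Since $A\le B$, the point $B(s)$ lies to the right of $J$ and $A(s')$ lies to the left of $J$. Therefore $A(s')<A(s)$ and $B(s')<B(s)$. The first inequality forces $s'<s$ and the second forces $s'>s$, a contradiction. It follows that
\[
Q((x,y),J^2)=\kappa(J)+\min\{\alpha(J),\beta(J)\}=\min\{\mu_x(J),\mu_y(J)\}.\qedhere
\]
\end{proof}

\subsection{Optimality for convex payoffs}

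Let $\phi:[0,\infty)\to[0,\infty)$ be continuous, convex and non-increasing, hence bounded. Its second derivative $\phi''$ is a non-negative measure on $(0,\infty)$, and integrating twice from infinity gives $\phi(r)=\phi(\infty)+\int(c-r)^+\phi''(\mathrm{d}c)$. The set of $u$ for which $(u,u+c]$ contains both $x$ and $y$ has length $(c-|x-y|)^+$. So, by Tonelli's theorem, any two random variables $X,Y$ satisfy
\begin{equation}\label{eq:payoff}
\EE[\phi(|X-Y|)]=\phi(\infty)+\int_{(0,\infty)}\int_\R\PP\big[(X,Y)\in(u,u+c]^2\big]\dd u\;\phi''(\mathrm{d}c).
\end{equation}
A coupling that maximizes the probability of every square therefore maximizes every such payoff.

The discrete-time result of \cite{Rogers} and \cite[Section 2]{KMM} follows at once. It is not needed later, but it shows the argument in its plainest form.

\begin{theorem}
Let $W=(X,Y)$ be an immersion coupling of random walks with step distribution $\mu$. Let $W^*=(X^*,Y^*)$ be the Markov chain with kernel $Q$ and the same initial law. Then $\PP[W_n\in J^2]\le\PP[W_n^*\in J^2]$ for all $n$ and all intervals $J$. Consequently $\EE[\phi(|X_n-Y_n|)]\le\EE[\phi(|X_n^*-Y_n^*|)]$ for all $\phi$ as above.
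\end{theorem}

\begin{proof}
By \eqref{eq:immersion} and \eqref{eq:key},
\[
\PP[W_{n+1}\in J^2]\le\EE\big[\min\{\mu_{X_n}(J),\mu_{Y_n}(J)\}\big]=\int_0^1\PP[W_n\in J_\ell^2]\dd\ell,
\]
with equality for $W^*$. Each $J_\ell$ is an interval, so induction on $n$ gives the first claim. The second follows from \eqref{eq:payoff}.
\end{proof}

\section{Optimal Markovian coupling for compound Poisson processes}\label{sec:levy}

Consider a compound Poisson process whose L\'evy measure $\nu$ has mass $\lambda\in(0,\infty)$ and a density unimodal at $0$. It can be viewed as taking steps at rate $2\lambda$ from the distribution
\[
\mu=\tfrac12\delta_0+\tfrac1{2\lambda}\nu ,
\]
which is of the form studied in Section~\ref{sec:rw}. Let $Q$ be the corresponding kernel \eqref{eq:amr}. The \emph{AMR coupling} $W^*=(X^*,Y^*)$ of \cite[Section 3]{KMM} is the chain with kernel $Q$, run at the times of an independent Poisson process of rate $2\lambda$. We write $Q_t$ for its transition kernels.

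The marginals of $Q((x,y),\cdot)$ are $\mu_x$ and $\mu_y$. So, given the past of $W^*$, the future of either coordinate is a copy of the L\'evy process started from the present value of that coordinate. Hence $W^*$ is an immersion coupling, and it is Markovian.

\begin{theorem}\label{thm:intervals}
Let $W=(X,Y)$ be an immersion coupling of two copies of this process, or more generally any adapted pair satisfying \eqref{eq:immersion}. Let $W^*$ be the AMR coupling with the same initial law. Then, for every $t\ge0$ and every interval $J$,
\[
\PP[W_t\in J^2]\le\PP[W^*_t\in J^2].
\]
\end{theorem}

\begin{proof}
Denote the two sides by $p_t(J)$ and $p_t^*(J)$, and rescale time so that $2\lambda=1$. Let $0<h\le1$. We use the standard comparison of Poisson and Bernoulli laws: for any $b_0,b_1,\ldots\in[0,1]$,
\begin{equation}\label{eq:poisson}
\Big|\sum_{n\ge0}e^{-h}\frac{h^n}{n!}\,b_n-(1-h)b_0-hb_1\Big|\le h^2 .
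\end{equation}
Indeed, the coefficients of the $b_n$ sum to zero, and the only negative one is $he^{-h}-h\ge-h^2$.

Take $b_n=(\delta_z*\mu^{*n})(J)$ in \eqref{eq:poisson}. Together with \eqref{eq:immersion} this gives
\begin{align*}
\PP[W_{t+h}\in J^2\mid\F_t]
&\le\min_{z\in\{X_t,Y_t\}}\big\{(1-h)\one_J(z)+h\,\mu_z(J)\big\}+h^2\\
&=(1-h)\one_{J^2}(W_t)+h\min\{\mu_{X_t}(J),\mu_{Y_t}(J)\}+h^2 .
\end{align*}
The equality holds because $\mu_z(J)\ge\frac12$ for $z\in J$ and $\mu_z(J)\le\frac12$ for $z\notin J$, so that one choice of $z$ minimizes both terms. Taking expectations and using \eqref{eq:key}, we obtain
\begin{equation}\label{eq:upper}
p_{t+h}(J)\le(1-h)\,p_t(J)+h\int_0^1p_t(J_\ell)\dd\ell+h^2 .
\end{equation}
For the AMR coupling take instead $b_n=Q^n(W_t^*,J^2)$. The Markov property and \eqref{eq:key} give
\begin{equation}\label{eq:lower}
p^*_{t+h}(J)\ge(1-h)\,p^*_t(J)+h\int_0^1p^*_t(J_\ell)\dd\ell-h^2 .
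\end{equation}

Let $D(t)$ be the supremum of $p_t(J)-p_t^*(J)$ over all intervals $J$. Each $J_\ell$ is an interval by Lemma~\ref{lem:unimodal}, so subtracting \eqref{eq:lower} from \eqref{eq:upper} yields
\[
D(t+h)\le D(t)+2h^2 .
\]
Since $D(0)=0$, taking $n$ steps of length $t/n$ gives $D(t)\le2t^2/n$ for all large $n$. Hence $D(t)\le0$.
\end{proof}

We can now deduce \cite[Theorem 3.2]{KMM}, together with the uniqueness statement that follows it there.

\begin{theorem}[Kendall, Majka and Mijatovi\'c]\label{thm:main}
Let $\nu$ be a finite non-zero L\'evy measure with a density unimodal at $0$. Let $a>0$, and let $W^*=(X^*,Y^*)$ be the AMR coupling started from $(0,a)$.
\begin{enumerate}
\item[(i)] For every $t\ge0$ and every convex non-increasing $\phi:[0,\infty)\to[0,\infty)$,
\[
\sup\EE[\phi(|X_t-Y_t|)]=\EE[\phi(|X^*_t-Y^*_t|)],
\]
where the supremum is over all immersion couplings with $|X_0-Y_0|=a$. In the same class, $W^*$ minimizes $\EE[\Phi(|X_t-Y_t|)]$ for every concave non-decreasing $\Phi:[0,\infty)\to[0,\infty)$.
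\item[(ii)] Fix one continuous, strictly convex $\phi$ as in \textup{(i)}, for example $\phi(r)=e^{-r}$. If an immersion coupling $W$ started from $(0,a)$ attains the supremum for every $t$, then $W$ has the same law as $W^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By the symmetries of $Q$, the law of the distance under the AMR coupling depends on the starting point only through the initial distance. For continuous $\phi$, the claim is then Theorem~\ref{thm:intervals} inserted into \eqref{eq:payoff}. A discontinuity of $\phi$ can occur only at $0$. It adds a positive multiple of $\one_{\{0\}}(r)=\lim_n(1-nr)^+$, which is covered by bounded convergence. For a cost $\Phi$, take $\phi=n-\min\{\Phi,n\}$ and let $n\to\infty$ by monotone convergence.

(ii) We first identify the law of $W_t=(X_t,Y_t)$. By Theorem~\ref{thm:intervals} and \eqref{eq:payoff}, the laws of $W_t$ and $W_t^*$ agree on $(u,u+c]^2$ for $\mathrm{d}u\,\phi''(\mathrm{d}c)$-almost every $(u,c)$. Such pairs are dense in $\R\times(0,\infty)$, because $\phi$ is strictly convex. Approximating both endpoints from the right, we see that the laws agree on every square $(u,v]^2$. Let $u\to-\infty$. Since $W_t^*\in\HH$,
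\[
\PP[X_t\le v,\ Y_t\le v]=\PP[Y_t^*\le v]=\PP[Y_t\le v]\qquad\text{for all }v,
\]
so $W_t\in\HH$ almost surely. The sets $(u,v]^2\cap\HH=\{u<x\le y\le v\}$ form a $\pi$-system that exhausts $\HH$ and generates its Borel sets. A finite measure on $\HH$ is therefore determined by its values on squares. Hence $W_t$ and $W_t^*$ have the same law for every $t$.

Now fix $s,t\ge0$ and $G\in\F_s$. If $\PP[G]>0$, the shifted pair $(W_{s+r})_{r\ge0}$ satisfies \eqref{eq:immersion} under $\PP[\,\cdot\mid G]$. So Theorem~\ref{thm:intervals} gives, for every interval $J$,
\[
\PP[G\cap\{W_{s+t}\in J^2\}]\le\EE[\one_G\,Q_t(W_s,J^2)],
\]
and this is trivial if $\PP[G]=0$. Add the same inequality for the complement of $G$. By the previous paragraph both sides of the sum equal $\PP[W^*_{s+t}\in J^2]$, so each inequality is an equality. The $\pi$-system argument extends the equality from squares to all Borel sets. Thus $W$ is Markov with transition kernels $Q_t$, and it has the law of $W^*$.
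\end{proof}

The mode is placed at the origin in \cite{KMM} as well; see the hypotheses on step distributions in Section~2.4 there. The following example shows that this convention is part of the theorem and cannot be dropped.

\begin{example}[A mode away from the origin]
Let $\nu$ be the normal distribution with mean $2$ and variance $1$. Run the construction \eqref{eq:amr} with $\mu=\frac12\delta_0+\frac12\nu$, starting from $(0,1)$. At the first step, $\alpha$ consists of an atom at $0$ and a positive density on $(-\infty,5/2)$, while $\beta$ consists of an atom at $1$ and a density on $(5/2,\infty)$. For $s$ close to $m$ we get $A(s)>1=B(s)$, so $\PP[X_t^*>Y_t^*]>0$ for every $t>0$. Since $\EE[Y_t^*-X_t^*]=1$, it follows that $\EE|Y_t^*-X_t^*|>1$. For large $c$, the concave cost $\Phi(r)=\min\{r,c\}$ then has expectation greater than $1$. The synchronous coupling $Y=X+1$ has cost exactly $1$, so AMR is not optimal.
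\end{example}

\end{document}
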